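\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title{Almost all sets of permutations force quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of $k$-point permutations is forcing if every sequence of permutations in which all its members have limit density $1/k!$ is quasirandom. The known forcing sets come from special identities between short patterns. We show that for long patterns forcing is the rule, and that the threshold is polynomial. With probability tending to one, a random set of $k^{300}$ of the $k!$ permutations is forcing, even if only lower bounds on the densities are assumed, and a random set of $k^3/5$ permutations is not. For every $k\ge4$, we also construct a forcing set of at most $192$ permutations of order $k$, and a set of at most $8^k$ permutations of order $k$ for which the sum of the densities already forces quasirandomness. If $k$ is a power of two, the latter set is a Sylow $2$-subgroup of the symmetric group.
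\end{abstract}

\section{Introduction}

Many properties of a large random structure follow from a few of its statistics. The model example is the theory of quasirandom graphs, initiated by R\"odl~\cite{Rod}, Thomason~\cite{Tho} and Chung, Graham and Wilson~\cite{CGW}, where the densities of edges and of cycles of length four control the densities of all subgraphs. A basic problem in any such theory is to decide which families of substructures have this power. We study it for permutations, whose quasirandomness was introduced by Cooper~\cite{Coo}.

Let $[k]=\{1,\ldots,k\}$, and let $S_k$ be the set of \emph{$k$-permutations}, i.e., bijections of $[k]$. The \emph{density} $d(\pi,\Pi)$ of $\pi\in S_k$ in a permutation $\Pi$ is the probability that the values of $\Pi$ at $k$ random distinct positions are ordered as in $\pi$. A sequence $(\Pi_i)_{i\in\NN}$ of permutations, whose orders will always tend to infinity, is \emph{quasirandom} if $d(\pi,\Pi_i)\to1/|\pi|!$ for every permutation $\pi$, where $|\pi|$ is the order of $\pi$. A set $S$ of permutations is \emph{forcing} if it is enough to check this for $\pi\in S$. A set $S\subseteq S_k$ is \emph{$\Sigma$-forcing} if the single condition
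\[\lim_{i\to\infty}\sum_{\pi\in S}d(\pi,\Pi_i)=\frac{|S|}{k!}\]
implies that the sequence is quasirandom.

Answering a question of Graham, Kr\'al' and Pikhurko~\cite{KP} proved that $S_4$ is forcing; in the language of independence tests, this goes back to Yanagimoto~\cite{Yan} and, for $S_5$, to Hoeffding~\cite{Hoe}. Bergsma and Dassios~\cite{BD} found a $\Sigma$-forcing set of eight $4$-permutations, and Chan, Kr\'al', Noel, Pehova, Sharifzadeh and Volec~\cite{CKNPSV} showed that exactly ten subsets of $S_4$ are $\Sigma$-forcing. Crudele, Dukes and Noel~\cite{CDN} found a forcing set of six permutations of orders three and four. In the other direction, Kure\v cka~\cite{Kur} proved that every forcing set has at least four elements, and Kr\'al', Lee and Noel~\cite{KLN} that every forcing subset of $S_4$ has at least five. See~\cite{BFW} for a survey and~\cite{CD} for recent work on the linear conditions that underlie these bounds.

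Each of the positive results rests on a sum-of-squares identity, and each depends on exactly which patterns are chosen. This leaves open whether forcing is an exceptional property or a typical one. Our main theorem says that it is typical, even among sets whose size is only polylogarithmic in the number of all $k$-permutations.

\begin{theorem}
\label{thm:main}
Let $S$ be a uniformly random $m$-element subset of $S_k$. The following holds with probability tending to one as $k\to\infty$.
\begin{itemize}
\item If $m\ge k^{300}$, then $S$ is forcing. Moreover, a sequence $(\Pi_i)_{i\in\NN}$ is quasirandom if and only if
\[\liminf_{i\to\infty}d(\pi,\Pi_i)\ge\frac1{k!}\qquad\mbox{for every $\pi\in S$.}\]
\item If $m\le k^3/5$, then $S$ is not forcing.
\end{itemize}
In particular, all but a vanishing proportion of the subsets of $S_k$ are forcing.
\end{theorem}

The two parts are proved as Theorems~\ref{thm:upper} and~\ref{thm:lower}. The first gives an extremal characterization of quasirandomness: the frequency of the rarest member of $S$ is asymptotically maximized by quasirandom permutations and by no others. The second is out of reach of the gradient method of~\cite{CKNPSV,Kur}, since the gradients of the densities of $k$-permutations span a space of dimension only $(k-1)^2$.

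Randomness is needed in both parts. There are sets of $(1-o(1))(k-1)!$ permutations of order $k$ that are not forcing (Proposition~\ref{prop:large}), and carefully chosen sets can be of bounded size.

\begin{theorem}
\label{thm:bounded}
For every $k\ge4$, there is a forcing set of at most $192$ permutations of order $k$.
\end{theorem}

No such bound holds for $\Sigma$-forcing sets. The permutation matrices of a $\Sigma$-forcing subset of $S_k$ sum to a constant matrix~\cite{CKNPSV,CDN}, so the set has at least $k$ elements. Our last result shows that exponentially many suffice. It rests on the observation that the set of Bergsma and Dassios is a group, the first in an infinite series of groups with the same property.

\begin{theorem}
\label{thm:sigma}
For every $k\ge4$, there is a $\Sigma$-forcing set of at most $8^k$ permutations of order $k$. If $k$ is a power of two, then the $2^{k-1}$ automorphisms of the complete binary tree with leaves $1,\ldots,k$, listed from left to right, form such a set.
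\end{theorem}

In statistical terms, these sets are rejection regions of strictly unbiased rank tests of independence, one for every sample size $k\ge4$. None of our proofs is computer assisted.

We do not determine the exponent of the threshold in Theorem~\ref{thm:main}. The number $300$ has not been optimized, and we expect the truth to be $3$. We also do not know whether \emph{every} set containing a fixed positive proportion of $S_k$ is forcing for large $k$, or whether there are $\Sigma$-forcing sets of subexponential size.

\section{Notation}
\label{sec:notation}

For $\sigma\in S_r$ and $\tau\in S_s$, the permutation $\sigma\oplus\tau\in S_{r+s}$ consists of a copy of $\sigma$ followed by a copy of $\tau$ on larger values. In $\sigma\ominus\tau$, the copy of $\tau$ is on smaller values. For a function $f$ on $S_k$, we write $\EE f$ for its average and $\|f\|=(\EE f^2)^{1/2}$.

A \emph{permuton} is a Borel probability measure on $[0,1]^2$ with uniform marginals, and $\lambda$ denotes the uniform one. If $k$ points are sampled independently from a permuton $\mu$ and read from left to right, their heights determine a $k$-permutation. The probability that it equals $\pi$ is denoted by $d(\pi,\mu)$. The densities determine $\mu$ and are continuous with respect to weak convergence. Every sequence of permutations has a subsequence along which all densities converge to those of a permuton, and every permuton is such a limit~\cite{HKMRS}. Hence, $S$ is forcing if and only if $\lambda$ is the only permuton with $d(\pi,\mu)=1/|\pi|!$ for all $\pi\in S$. The other conditions from the introduction translate in the same way.

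We also use $d(\pi,\mu)$ when $\mu$ is any non-zero finite measure with atomless marginals, by sampling from its normalization. Reparametrizing the axes turns such a measure into a permuton with the same densities. This permuton is $\lambda$ if and only if $\mu$ is a product measure.

For a permuton $\mu$, let
\[F(x,y)=\mu([0,x]\times[0,y])\qquad\mbox{and}\qquad h(x,y)=F(x,y)-xy.\]
The \emph{discrepancy} $\delta(\mu)$ is the supremum of $|\mu(R)-\lambda(R)|$ over axis-parallel rectangles $R$. It is zero only for $\mu=\lambda$. When $k$ is clear from the context, we define $L_\mu:S_k\to\RR$ by $L_\mu(\pi)=k!\,d(\pi,\mu)$. Note that $\EE L_\mu=1$.

Let $Y_1<\cdots<Y_k$ be $k$ independent uniform numbers from $[0,1]$ in increasing order. For $I=\{i_1<\cdots<i_r\}\subseteq[k]$, the joint density of $(Y_i)_{i\in I}$ is
\[p_I(z_1,\ldots,z_r)=k!\prod_{j=0}^r\frac{(z_{j+1}-z_j)^{i_{j+1}-i_j-1}}{(i_{j+1}-i_j-1)!}\qquad\mbox{for $z_1<\cdots<z_r$,}\]
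where $z_0=i_0=0$, $z_{r+1}=1$ and $i_{r+1}=k+1$; it is zero elsewhere. Since $p_I$ is $k!/(k-r)!$ times a multinomial probability, $p_I\le k^r$.

Write $\mu=\lambda+\nu$, and expand the $k$-th power of this sum in the definition of $d(\pi,\mu)$. Integrating out the points governed by $\lambda$, we obtain
\begin{equation}
\label{eq:expand}
L_\mu(\pi)=1+\sum_{\emptyset\ne I\subseteq[k]}T_I(\pi),\qquad
T_I(\pi)=\int p_I(x)\,p_{\pi(I)}(y)\prod_{i\in I}\dd\nu(x_i,y_i).
\end{equation}
Here $x$ lists the numbers $x_i$, $i\in I$, by increasing $i$, and $y$ lists the numbers $y_i$ by increasing $\pi(i)$. The value $T_I(\pi)$ depends only on the restriction of $\pi$ to $I$.

\section{Random forcing sets}
\label{sec:upper}

In this section, we prove the first part of Theorem~\ref{thm:main}. A direct union bound over all permutons is impossible, so we split them by discrepancy. If the discrepancy is small, then $L_\mu$ is very close to a fixed space of polynomial dimension, and a random set sees the whole of this space. The remaining permutons fall into few classes, each of which is excluded by many permutations. Throughout the section, $k$ is sufficiently large.

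We first quantify how far $L_\mu$ is from being constant, using the functional of Blum, Kiefer and Rosenblatt~\cite{BKR}.

\begin{lemma}
\label{lm:signal}
Every permuton $\mu$ satisfies $\EE|L_\mu-1|\ge2^{-12}\delta(\mu)^4$.
\end{lemma}

\begin{proof}
Let $s=\max|h|$, so that $s\ge\delta(\mu)/4$. The function $h$ is $1$-Lipschitz in each variable and vanishes on the boundary of $[0,1]^2$. Therefore, the square of side $s/2$ centered at a point with $|h|=s$ lies in $[0,1]^2$, and $|h|\ge s/2$ on it. It follows that $\int h^2\dd\lambda\ge s^4/16\ge2^{-12}\delta(\mu)^4$.

Sample points $(x_1,y_1),\ldots,(x_k,y_k)$ from $\mu$, and let
\[Z=1_{x_1<x_5}\,(1_{y_1<y_6}-1_{y_2<y_6})\cdot1_{x_3<x_5}\,(1_{y_3<y_6}-1_{y_4<y_6}).\]
The point $(x_5,y_6)$ is uniform in $[0,1]^2$, and the conditional mean of $Z$ given this point is $h(x_5,y_6)^2$. Given that the sample forms a permutation $\pi$, all labelings of its points are equally likely. So the conditional mean $\psi(\pi)\in[-1,1]$ of $Z$ does not depend on $\mu$, and $\int h^2\dd\lambda=\EE\psi L_\mu$. The case $\mu=\lambda$ gives $\EE\psi=0$. Hence, $\int h^2\dd\lambda=\EE\psi(L_\mu-1)\le\EE|L_\mu-1|$.
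\end{proof}

Let $V$ be the span of the functions on $S_k$ that depend only on the values of the permutation at some $49$ positions. Spaces of this kind also govern the fluctuations of pattern counts, see Even-Zohar~\cite{Eve}. The space $V$ contains the constants, and its dimension $D$ is at most $k^{98}$.

\begin{lemma}
\label{lm:degree}
If $\mu$ is a permuton with $\delta=\delta(\mu)\le k^{-24}$, then there exists $g\in V$ such that $|L_\mu(\pi)-1-g(\pi)|\le2^{51}\delta^{25/4}$ for every $\pi\in S_k$.
\end{lemma}

\begin{proof}
We bound the terms of \eqref{eq:expand}. Fix $\pi$ and an $r$-element set $I$. Classify each $i\in I$ by the parity of the rank of $i$ in $I$ and the parity of the rank of $\pi(i)$ in $\pi(I)$. Let $J$ be the largest of the four classes, so $|J|\ge r/4$.

Fix the points $(x_i,y_i)$ with $i\in I\setminus J$. No two elements of $J$ are consecutive in $I$ by position or by value. So the integrand in $T_I(\pi)$ is either zero or of the form
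\[c\prod_{j\in J}u_j(x_j)\,v_j(y_j),\]
where the functions $u_j$ and $v_j$ have supremum one. Each of them is a multiple of $(z-z')^a(z''-z)^b$ on an interval $(z',z'')$ and is zero outside it. The constant $c$ is the supremum of the integrand, so $c\le k^{2r}$. The sets $\{u_j>s\}$ and $\{v_j>t\}$ are intervals, which yields
\[\left|\int u_j(x)v_j(y)\dd\nu\right|=\left|\int_0^1\!\!\int_0^1\nu\big(\{u_j>s\}\times\{v_j>t\}\big)\dd s\dd t\right|\le\delta.\]
Since the total variation of $\nu$ is at most two, integrating over the remaining points gives $|T_I(\pi)|\le(2k^2\delta^{1/4})^r$.

Let $g$ be the sum of the functions $T_I$ with $1\le|I|\le49$. There are at most $k^r$ sets of size $r$, and $2k^3\delta^{1/4}\le2\delta^{1/8}\le1/2$. Thus, the omitted terms contribute at most $\sum_{r\ge50}(2\delta^{1/8})^r\le2^{51}\delta^{25/4}$.
\end{proof}

The next lemma handles all permutons of small discrepancy at once.

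\begin{lemma}
\label{lm:near}
Let $\pi_1,\ldots,\pi_m$ be $m=k^{300}$ independent uniformly random elements of $S_k$. With probability at least $1-16k^{-6}$, every permuton $\mu$ with $0<\delta(\mu)\le k^{-24}$ satisfies $L_\mu(\pi_i)<1$ for some $i\in[m]$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_D$ be an orthonormal basis of $V$. The function $\sum_je_j^2$ does not depend on the choice of the basis, and $V$ is invariant under left multiplication in $S_k$. So this function is constant and equal to $D$. In particular, $\max|f|\le\sqrt D\,\|f\|$ for every $f\in V$.

Write $\widehat\EE$ for the average over $\pi_1,\ldots,\pi_m$. The expected value of
\[\sum_{j,l\in[D]}\big(\widehat\EE e_je_l-\EE e_je_l\big)^2\]
is at most $\EE(\sum_je_j^2)^2/m=D^2/m$. By Markov's inequality, this sum is at most $1/(16D)$ except with probability $16D^3/m\le16k^{-6}$. In that case,
\begin{equation}
\label{eq:gram}
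\big|\widehat\EE ff'-\EE ff'\big|\le\frac{\|f\|\,\|f'\|}{4\sqrt D}\qquad\mbox{for all $f,f'\in V$.}
\end{equation}

Assume \eqref{eq:gram}, and suppose that $0<\delta=\delta(\mu)\le k^{-24}$ and $L_\mu(\pi_i)\ge1$ for all $i$. Let $g$ be the function from Lemma~\ref{lm:degree}, and let $\varepsilon=2^{51}\delta^{25/4}$. Then $|\EE g|\le\varepsilon$ and $g(\pi_i)\ge-\varepsilon$ for all $i$. Applying \eqref{eq:gram} to $g$ and the constant one, we get
\[\widehat\EE|g|\le\widehat\EE g+2\varepsilon\le3\varepsilon+\frac{\|g\|}{4\sqrt D}.\]
Applying it with $f=f'=g$, we get
\[\tfrac34\|g\|^2\le\widehat\EE g^2\le\sqrt D\,\|g\|\;\widehat\EE|g|\le3\varepsilon\sqrt D\,\|g\|+\tfrac14\|g\|^2.\]
Hence, $\|g\|\le6\varepsilon\sqrt D$. Since $\sqrt D\le k^{49}\le\delta^{-49/24}$, it follows that
\[\EE|L_\mu-1|\le\|g\|+\varepsilon\le2^{54}\delta^{4+1/5}.\]
For large $k$, this contradicts Lemma~\ref{lm:signal}.
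\end{proof}

For the other permutons, we use bracketing, a standard device in the theory of empirical processes~\cite{VW}.

\begin{lemma}
\label{lm:far}
There is a family of at most $\exp(k^{201})$ subsets of $S_k$, each of size at least $k^{-97}k!$, with the following property. For every permuton $\mu$ with $\delta(\mu)\ge k^{-24}$, the family contains a set on which $L_\mu<1$.
\end{lemma}

\begin{proof}
Let $N=k^{100}$, and divide $[0,1]^2$ into an $N\times N$ grid of cells. For a cell $c$, let $w(c)$ be $\mu(c)$ rounded up to a multiple of $N^{-3}$. There are at most $(N^3+1)^{N^2}\le\exp(k^{201})$ possible functions $w$.

Call a sequence of cells $(c_1,\ldots,c_k)$ \emph{compatible} with $\pi$ if some points, one in each $c_i$, form the permutation $\pi$. Define
\[U_w(\pi)=k!\sum w(c_1)\cdots w(c_k),\]
where the sum is over all sequences compatible with $\pi$. Clearly, $L_\mu\le U_w$.

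We next bound $\EE U_w$. Let $X$ be the product of $n!$ over all columns of the grid, where $n$ is the number of terms of the sequence in the column, and define $Y$ in the same way for rows. The sequence is compatible with at most $XY$ permutations. Moreover, $w(c)\le(1+1/N)\mu'(c)$ for the permuton $\mu'=(N\mu+\lambda)/(N+1)$. So $\EE U_w$ is at most $(1+1/N)^k$ times the mean of $XY$ for the cells of $k$ points sampled from $\mu'$.

The columns of these points are independent and uniform. Adding a point to a column that already holds $n$ points multiplies $X^2$ by $1+n^2+2n$. As long as at most $k-1$ points have been placed, the sum of $n^2+2n$ over all columns is at most $k^2$. Thus, the mean of $X^2$ is at most $(1+k^2/N)^k$, and the same holds for $Y^2$. The Cauchy--Schwarz inequality gives
\[\EE U_w\le(1+1/N)^k(1+k^2/N)^k\le1+4k^{-97}.\]

If $\delta(\mu)\ge k^{-24}$, then Lemma~\ref{lm:signal} implies that
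\[\EE(1-U_w)_+\ge\EE(1-L_\mu)_+-\EE(U_w-L_\mu)\ge2^{-13}k^{-96}-4k^{-97}\ge k^{-97}.\]
So the set $\{\pi:U_w(\pi)<1\}$ has at least $k^{-97}k!$ elements. It depends only on $w$, and $L_\mu<1$ on it.
\end{proof}

The two cases combine to give the upper bound on the threshold.

\begin{theorem}
\label{thm:upper}
Let $S$ be a uniformly random $m$-element subset of $S_k$, where $m\ge k^{300}$. With probability tending to one, for every permuton $\mu\ne\lambda$ there exists $\pi\in S$ with $d(\pi,\mu)<1/k!$.
\end{theorem}

\begin{proof}
The property is preserved by enlarging $S$, so we may assume that $m=k^{300}$. We may also sample the elements independently, since they are then distinct with probability tending to one. Lemma~\ref{lm:near} covers the permutons with $\delta(\mu)\le k^{-24}$. The probability that $S$ misses some set of the family from Lemma~\ref{lm:far} is at most $\exp(k^{201}-k^{203})$, which covers all other permutons.
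\end{proof}

\section{Perturbations of the uniform permuton}
\label{sec:lower}

This section contains the proof of the second part of Theorem~\ref{thm:main}. As in~\cite{CKNPSV,Kur,KLN}, we perturb $\lambda$ while keeping the given densities fixed. Our perturbations oscillate so rapidly that they can only change the order of two points that are adjacent from left to right. This gives on the order of $k^3$ independent parameters.

Let $W$ be the space of all functions on $S_k$ of the form
\[\pi\mapsto\sum_{i=1}^{k-1}A_i\big(\pi(i),\pi(i+1)\big),\]
where $A_1,\ldots,A_{k-1}$ are antisymmetric $k\times k$ matrices. For $i\in[k-1]$, let
\[B_i(x)=k(k-1)\binom{k-2}{i-1}x^{i-1}(1-x)^{k-i-1}.\]
For continuous functions $\varphi,\alpha,\beta$ on $[0,1]$, let $A^{\alpha,\beta}(a,b)$ be the expected value of $\alpha(Y_a)\beta(Y_b)-\beta(Y_a)\alpha(Y_b)$, and define
\[w_{\varphi,\alpha,\beta}(\pi)=\sum_{i=1}^{k-1}A^{\alpha,\beta}\big(\pi(i),\pi(i+1)\big)\int_0^1\varphi(x)B_i(x)\dd x.\]

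\begin{lemma}
\label{lm:span}
The functions $w_{\varphi,\alpha,\beta}$ span $W$.
\end{lemma}

\begin{proof}
The polynomials $B_i$ are linearly independent, so the vectors $(\int\varphi B_i)_{i\in[k-1]}$ span $\RR^{k-1}$. It remains to show that the matrices $A^{\alpha,\beta}$ span all antisymmetric matrices. Suppose that $\sum_{a<b}c_{ab}A^{\alpha,\beta}(a,b)=0$ for all $\alpha$ and $\beta$, and let $P=\sum_{a<b}c_{ab}\,p_{\{a,b\}}$. The function $P(y,y')-P(y',y)$ is orthogonal to every product $\alpha(y)\beta(y')$, so $P$ vanishes on the triangle $y<y'$. On this triangle, the functions $p_{\{a,b\}}$ are multiples of distinct monomials of degree $k-2$ in $y$, $y'-y$ and $1-y'$, and hence they are linearly independent. Thus, every $c_{ab}$ is zero.
\end{proof}

\begin{lemma}
\label{lm:perturb}
Let $T\subseteq S_k$. If every function on $T$ is the restriction of a function from $W$, then no proper subset of $T$ is forcing.
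\end{lemma}

\begin{proof}
Let $n=|T|$. By Lemma~\ref{lm:span}, there are functions $w_j=w_{\varphi_j,\alpha_j,\beta_j}$, $j\in[n]$, whose restrictions to $T$ form a basis of $\RR^T$. After scaling, all $\varphi_j$, $\alpha_j$ and $\beta_j$ have absolute value at most $1/2$. Consider the Legendre polynomials
\[P_2(u)=6u^2-6u+1\qquad\mbox{and}\qquad P_3(u)=20u^3-30u^2+12u-1.\]
On $[0,1]$, they have absolute value at most one and are orthogonal to all linear functions. The integral of $P_2(u)P_3(u')$ over $0<u<u'<1$ is $1/70$.

Let $K$ be a large multiple of $n$, and divide $[0,1]^2$ into $K$ columns of equal width. For $s\in[-1,1]^n$, define a probability measure $\mu_s$ as follows. If $\ell\equiv j\pmod n$, then its density at the point $((\ell-1+u)/K,y)$ of the $\ell$-th column is
\[1+s_j\,\varphi_j(\ell/K)\,\alpha_j(y)P_2(u)+\beta_j(y)P_3(u).\]
This density is positive. The column and the height of a $\mu_s$-random point are independent and uniform, as they are for $\lambda$. Given that two points lie in the $\ell$-th column at heights $y$ and $y'$, the first is to the left of the second with probability
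\begin{equation}
\label{eq:swap}
\frac12+\frac{s_j\,\varphi_j(\ell/K)}{70}\big(\alpha_j(y)\beta_j(y')-\beta_j(y)\alpha_j(y')\big).
\end{equation}

Sample $k$ points, and condition on their columns and heights. If the columns are distinct, then the permutation is determined, and it is the same for $\mu_s$ and $\lambda$. The points occupy at most $k-2$ columns with probability $O(K^{-2})$; here and below, the implicit constants may depend on everything except $K$, $\ell$ and $s$. Otherwise, exactly two points share a column. Summed over ordered pairs of points, the probability that the pair lies in the $\ell$-th column, with the other points in distinct other columns and $i-1$ of them to its left, is $K^{-2}B_i(\ell/K)+O(K^{-3})$. The heights are ordered as required by $\pi$ with probability $1/k!$, and in that case the heights of the pair are distributed as $(Y_{\pi(i)},Y_{\pi(i+1)})$. Using \eqref{eq:swap} and summing over $\ell$ and $i$, we obtain
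\[70nK\big(k!\,d(\pi,\mu_s)-1\big)=\sum_{j=1}^ns_jw_j(\pi)+e_K(s)(\pi)\qquad\mbox{for $\pi\in T$,}\]
where $e_K:[-1,1]^n\to\RR^T$ is continuous and tends to zero uniformly as $K\to\infty$.

Let $M$ be the invertible linear map $s\mapsto\sum_js_jw_j|_T$. Given a proper subset $S$ of $T$, choose a non-zero $z\in\RR^T$ that vanishes on $S$ and satisfies $\|M^{-1}z\|_\infty\le1/2$. For large $K$, the map $s\mapsto M^{-1}(z-e_K(s))$ sends $[-1,1]^n$ to itself, so it has a fixed point $s$ by Brouwer's theorem. Then $d(\pi,\mu_s)=1/k!$ holds for all $\pi\in S$ but fails for some $\pi\in T$. The permuton with the same densities as $\mu_s$ shows that $S$ is not forcing.
\end{proof}

It remains to verify the hypothesis of Lemma~\ref{lm:perturb} for random sets. We adapt an argument of Odlyzko~\cite{Odl} on random sign vectors.

\begin{theorem}
\label{thm:lower}
If $m\le k^3/5$, then a uniformly random $m$-element subset of $S_k$ is not forcing with probability tending to one.
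\end{theorem}

\begin{proof}
Let $C$ be the set of pairs $(i,e)$, where $1\le i\le k/2$ and $e$ is a two-element subset of $[k]$. Note that $|C|=(1/4-o(1))k^3$. For $\pi\in S_k$, define $v(\pi)\in\RR^C$ as follows. Its coordinate indexed by $(i,\{\pi(2i-1),\pi(2i)\})$ is the sign of $\pi(2i)-\pi(2i-1)$, and all other coordinates are zero. Every linear function of $v(\pi)$ belongs to $W$.

Fix a subspace $U$ of $\RR^C$ of dimension at most $k^3/5$, and let $\pi$ be uniformly random. We claim that $v(\pi)\in U$ with probability $e^{-\Omega(k)}$. Choose $I\subseteq C$ with $|I|=\dim U$ such that each vector of $U$ is determined by its coordinates in $I$. Let $Z$ be the number of non-zero coordinates of $v(\pi)$ outside $I$. The mean of $Z$ is
\[\lfloor k/2\rfloor\,(1-|I|/|C|)\ge(1/10-o(1))k.\]
Exchanging two entries of $\pi$ changes $Z$ by at most two. By Azuma's inequality, applied to revealing the entries one at a time, $Z\ge k/20$ except with probability $e^{-\Omega(k)}$. Now condition on the support of $v(\pi)$ and on its coordinates in $I$. The $2^Z$ choices of the remaining signs are equally likely, and at most one of them gives a vector in $U$. This proves the claim.

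Let $\pi_1,\ldots,\pi_{m+1}$ be independent uniformly random permutations. We apply the claim to each $v(\pi_i)$ and the span of the preceding vectors. With probability $1-e^{-\Omega(k)}$, the vectors $v(\pi_1),\ldots,v(\pi_{m+1})$ are linearly independent. In that case, the permutations are distinct, and $T=\{\pi_1,\ldots,\pi_{m+1}\}$ satisfies the hypothesis of Lemma~\ref{lm:perturb}. Hence, $\{\pi_1,\ldots,\pi_m\}$ is not forcing.
\end{proof}

We close the section by showing that size alone does not explain Theorem~\ref{thm:upper}.

\begin{proposition}
\label{prop:large}
There is a set of $(1-o(1))(k-1)!$ permutations of order $k$ that is not forcing.
\end{proposition}

\begin{proof}
Let $S$ consist of the permutations $1\oplus\tau$, where $\tau\in S_{k-1}$ is not of the form $\sigma\oplus\sigma'$. This excludes at most $\sum_{j=1}^{k-2}j!\,(k-1-j)!=O((k-2)!)$ choices of $\tau$. For $p\in(0,1)$, let $\mu$ be the permuton that spreads mass $p$ uniformly on $[0,p]^2$ and mass $1-p$ uniformly on $[p,1]^2$. A sample can form a member of $S$ only if it has $0$, $1$ or $k$ points in the first square. So every $\pi\in S$ satisfies
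\[L_\mu(\pi)=(1-p)^k+k^2p(1-p)^{k-1}+p^k.\]
For $k\ge5$, this is larger than one at $p=1/k$ and smaller than one at $p=1/2$. Hence, it equals one for some $p$ in between.
\end{proof}

\section{$\Sigma$-forcing sets}
\label{sec:sigma}

In this section, we prove Theorem~\ref{thm:sigma}. Call $S\subseteq S_k$ \emph{common} if $\sum_{\pi\in S}d(\pi,\mu)\ge|S|/k!$ for every permuton $\mu$, and \emph{strictly common} if, in addition, equality holds only for $\mu=\lambda$. Strictly common sets are $\Sigma$-forcing. For $G\subseteq S_r$, let
\[G^{(2)}=\{\sigma\oplus\tau,\ \sigma\ominus\tau:\sigma,\tau\in G\}\subseteq S_{2r}.\]
The set $S_2^{(2)}$ is the set of Bergsma and Dassios. For $r=2$, the proof of the next lemma recovers the known expression of their coefficient through $\int h^2\dd\mu$ and $\int h^2\dd\lambda$, see~\cite{Yan,DHS}.

\begin{lemma}
\label{lm:split}
The set $S_r^{(2)}$ is strictly common for every $r\ge2$.
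\end{lemma}

\begin{proof}
Let $\Sigma(\mu)$ be the sum of the densities of the members of $S_r^{(2)}$ divided by $\binom{2r}r$. Assume first that $F$ is a polynomial. Subscripts will denote partial derivatives. The coordinatewise maximum of $r$ points sampled from $\mu$ has distribution function $F^r$, and the quadrant above and to the right of $(x,y)$ has measure $1-x-y+F$. So the permutations $\sigma\oplus\tau$ contribute
\[J=\int(1-x-y+F)^r\,(F^r)_{xy}\dd\lambda\]
to $\Sigma(\mu)$. Define polynomials in two variables $u$ and $z$ by
\[A=\int_0^zr^2(u+t)^{r-1}t^{r-1}\dd t,\qquad K=r(u+z)^rz^{r-1}-A,\]
\[M=\int_0^zK_u(u,t)\dd t,\qquad B=M_u.\]
Then $K_z=r(r-1)(u+z)^rz^{r-2}$ and $B_{zz}=K_{uuz}=r^2(r-1)^2(u+z)^{r-2}z^{r-2}$. Substitute $u=1-x-y$ and $z=F(x,y)$. The chain rule gives
\[\partial_x(KF_y)=(K_zF_x-K_u)F_y+KF_{xy}\qquad\mbox{and}\qquad\partial_yM=K_uF_y-B.\]
Consequently,
\[(1-x-y+F)^r(F^r)_{xy}=(A+K)F_{xy}+K_zF_xF_y=AF_{xy}+B+\partial_x(KF_y)+\partial_yM.\]
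The integrals of the last two terms depend only on the values of $F$ on the boundary of $[0,1]^2$, which are the same for all permutons. Hence, $J=c+\int A\dd\mu+\int B\dd\lambda$ for a constant $c$.

The contribution of the permutations $\sigma\ominus\tau$ is obtained by reflecting $\mu$ in the line $y=1/2$. This replaces $u$ with $y-x$ and $F$ with $x-F$. Therefore,
\begin{equation}
\label{eq:AB}
\Sigma(\mu)=2c+\int A^*(x,y,F)\dd\mu+\int B^*(x,y,F)\dd\lambda,
\end{equation}
where $A^*(x,y,z)=A(1-x-y,z)+A(y-x,x-z)$ and $B^*$ is obtained from $B$ in the same way. The Bernstein polynomials of the distribution function of any permuton are distribution functions of permutons, and they converge to it uniformly. So \eqref{eq:AB} holds for every permuton.

Let $a=z(1-x-y+z)$ and $b=(x-z)(y-z)$. We have $a-b=z-xy$ and
\[A^*_z=r^2\big(a^{r-1}-b^{r-1}\big),\qquad B^*_{zz}=r^2(r-1)^2\big(a^{r-2}+b^{r-2}\big).\]
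Both $xy$ and $F(x,y)$ lie between $\max\{0,x+y-1\}$ and $\min\{x,y\}$, and $a$ and $b$ are positive for $z$ in the interior of this interval. There, $A^*_z$ has the sign of $z-xy$ and $B^*$ is strictly convex in $z$. Thus, the functions
\begin{align*}
\widetilde A&=A^*(x,y,F)-A^*(x,y,xy),\\
\widetilde B&=B^*(x,y,F)-B^*(x,y,xy)-B^*_z(x,y,xy)\,h
\end{align*}
are non-negative and $O(h^2)$, and $\widetilde B>0$ wherever $h\ne0$. By \eqref{eq:AB},
\[\Sigma(\mu)=\Sigma(\lambda)+\ell(\mu-\lambda)+\int\widetilde A\dd\mu+\int\widetilde B\dd\lambda\]
for a linear functional $\ell$.

It is now enough to show that $\ell(\nu)=0$ for $\nu=\mu-\lambda$. The last formula shows that $\ell(\nu)$ is the derivative of $\Sigma(\lambda+t\nu)$ at $t=0$. By \eqref{eq:expand} with $k=2r$, this derivative is a multiple of $\sum_\pi\sum_iT_{\{i\}}(\pi)$, where $\pi$ ranges over $S_r^{(2)}$. The number of such $\pi$ with $\pi(i)=j$ is the same for all $i$ and $j$. So the derivative is a multiple of
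\[\int\sum_{i\in[k]}p_{\{i\}}(x)\sum_{j\in[k]}p_{\{j\}}(y)\dd\nu=k^2\int\dd\nu=0.\qedhere\]
\end{proof}

The inequality can be iterated.

\begin{lemma}
\label{lm:iterate}
If $r\ge2$ and $G\subseteq S_r$ is non-empty and common, then $G^{(2)}$ is strictly common.
\end{lemma}

\begin{proof}
Let $p=|G|/r!$. Sample $2r$ points from a permuton $\mu$. Condition on the last $r$ sampled points, and on the event that the first $r$ lie below and to the left of all of them. The first $r$ points are then an independent sample from the restriction of $\mu$ to a quadrant. So they form a member of $G$ with probability at least $p$. It follows that, for every $H\subseteq S_r$,
\[\sum_{\sigma\in G,\,\tau\in H}d(\sigma\oplus\tau,\mu)\ge p\sum_{\sigma\in S_r,\,\tau\in H}d(\sigma\oplus\tau,\mu).\]
The same argument applies with the two blocks exchanged, and with $\ominus$ in place of $\oplus$. Hence, the total density of $G^{(2)}$ is at least $p^2$ times that of $S_r^{(2)}$. Since $|G^{(2)}|=p^2|S_r^{(2)}|$, the statement follows from Lemma~\ref{lm:split}.
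\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Let $G_1=S_1$, and let $G_{2r}=G_r^{(2)}$ when $r$ is a power of two. The set $G_k$ is the automorphism group of the complete binary tree with $k$ leaves, and $|G_k|=2^{k-1}$. The sets $G_1$ and $G_2=S_2$ are common. By Lemma~\ref{lm:iterate}, $G_k$ is strictly common for every power of two $k\ge4$.

For any other $k\ge4$, write $k=k_1+\cdots+k_n$, where $k_1>\cdots>k_n$ are powers of two. Split $[k]$ into consecutive intervals of these lengths. Let $S$ consist of the permutations whose values on the $j$-th interval are ordered as in a member of $G_{k_j}$ for every $j\in[n]$. With $q_j=|G_{k_j}|/k_j!$, we have $|S|=k!\,q_1\cdots q_n$.

Sample $k$ points from $\mu$, and divide them from left to right into groups of sizes $k_1,\ldots,k_n$. Given all points outside the $j$-th group, this group is an independent sample from the restriction of $\mu$ to a vertical strip. So it forms a member of $G_{k_j}$ with conditional probability at least $q_j$. Hence, the total density of $S$ is at least $q_2\cdots q_n$ times the probability that the first group forms a member of $G_{k_1}$, and that probability is at least $q_1$. Suppose that equality holds. The right end of the first strip has a positive density on $(0,1)$, and $G_{k_1}$ is strictly common as $k_1\ge4$. So the restriction of $\mu$ to $[0,x]\times[0,1]$ is a product measure for almost every $x$, which forces $\mu=\lambda$. Thus, $S$ is strictly common.

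It remains to bound $|S|$. We have $k_j+\cdots+k_n\le k/2^{j-1}$, and so $\sum_jjk_j\le2k$. Since $\sum_j2^{-j}\le1$, the multinomial theorem gives $k!/(k_1!\cdots k_n!)\le\prod_j2^{jk_j}\le4^k$. Hence, $|S|\le4^k\,2^{k-n}\le8^k$.
\end{proof}

\section{Forcing sets of bounded size}
\label{sec:bounded}

A point $p$ divides $[0,1]^2$ into four \emph{quadrants at $p$}. In this section, the zero measure counts as a product measure. We start with a criterion for uniformity in the spirit of~\cite[Lemma 3]{CKNPSV}.

\begin{lemma}
\label{lm:quadrant}
Let $\mu$ be a permuton. If the restriction of $\mu$ to every quadrant at every point of its support is a product measure, then $\mu=\lambda$.
\end{lemma}

\begin{proof}
One of these restrictions is a non-zero product $\alpha\otimes\beta$, and $\alpha$ and $\beta$ have no atoms. Choose $x_1<x_2$ in the support of $\alpha$ and $y_1<y_2$ in the support of $\beta$ such that $I=(x_1,x_2)$ and $J=(y_1,y_2)$ satisfy $\mu(I\times J)>0$. The four points $(x_i,y_j)$ lie in the support of $\mu$.

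Let $A$ be a Borel subset of one of the three intervals into which $x_1$ and $x_2$ cut $[0,1]$, and let $B$ be such a set for $y_1$ and $y_2$. The set $(A\cup I)\times(B\cup J)$ lies in a single quadrant at one of the four points. Therefore,
\[\mu(A\times B)\,\mu(I\times J)=\mu(A\times J)\,\mu(I\times B).\]
By additivity, this holds for all Borel sets $A$ and $B$. So $\mu$ is a product measure, and its marginals are uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
For $k=4$, we can take $G_4$. For $k\ge5$, let $S$ consist of the permutations
\[\tau\oplus\iota,\qquad\iota\oplus\tau,\qquad\tau\ominus\iota\qquad\mbox{and}\qquad\iota\ominus\tau,\]
where $\tau\in S_4$ and $\iota\in S_{k-4}$ is increasing or decreasing. Then $|S|\le192$. Let $\mu$ be a permuton with $d(\pi,\mu)=1/k!$ for all $\pi\in S$.

For a $(k-4)$-tuple $z$ of points, let $\mu_z$ be the restriction of $\mu$ to the set of points below and to the left of all points of $z$, and let $m_z$ be its total mass. For either choice of $\iota$,
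\begin{align*}
0&=\sum_{\tau\in G_4}d(\tau\oplus\iota,\mu)-\frac13\sum_{\tau\in S_4}d(\tau\oplus\iota,\mu)\\
&=\binom k4\int m_z^4\Big(\sum_{\tau\in G_4}d(\tau,\mu_z)-\frac13\Big)\dd\mu^{k-4}(z),
\end{align*}
where the integral is over the tuples that form $\iota$ and have $m_z>0$. Since $G_4$ is strictly common, the integrand is non-negative and vanishes only if $\mu_z$ is a product measure. Hence, $\mu_z$ is a product measure for almost every monotone tuple $z$.

Let $p$ be a point of the support of $\mu$. By the Erd\H os--Szekeres theorem, any $k^2$ points with distinct coordinates contain a monotone $(k-4)$-tuple. So the monotone tuples in any neighborhood of $p$ have positive measure. Thus, the restriction of $\mu$ to the lower left quadrant at $p$ is a limit in total variation of product measures $\mu_z$, and so it is a product measure. The set $S$ is invariant under horizontal and vertical reflections, so the same holds for the other three quadrants. Lemma~\ref{lm:quadrant} now gives $\mu=\lambda$.
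\end{proof}

\end{document}
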